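# Sudden expansion measures the rapidities of a Fermi-Hubbard gas: finite-time and finite-size bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** An integrable gas released into an empty lattice is expected to sort itself according to its rapidities. For the Fermi-Hubbard chain at finite repulsion, this expectation has rested on numerics, on hydrodynamics, or on calculations that drop the bound states created by the release. We prove it, with an error bound, for every repulsion. Let an $N$-particle eigenstate with real charge rapidities be released from a box of $L$ sites. For all $t\ge L$, each even moment of the density profile in $x/t$ agrees with that of the Bethe velocities up to $C(L/t+1/N)$, with $C$ independent of the size and the state. Shot-to-shot fluctuations obey the same bound, and the order $1/N$ is optimal. The proof uses neither the string hypothesis nor local equilibrium.

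*Introduction.* Rapidities label the eigenstates of an integrable system. Sutherland identified them with the momenta that remain after a long expansion [1], and they have been measured in this way in Bose gases [2]. Expansion experiments also exist [3] for the Fermi-Hubbard model,

$$H=-\sum_{x,\sigma}(c^\dagger_{x+1,\sigma}c_{x\sigma}+\mathrm{h.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow}.\tag{1}$$

We set the hopping and $\hbar$ to one and take $U=4u>0$. Initially $N$ particles occupy the sites $1,\dots,L$, centered at $x_0=(L+1)/2$. They then evolve on the infinite chain. A site-resolved image taken at time $t$ measures

$$F_t=\sum_x f\Big(\frac{x-x_0}{t}\Big)n_x\tag{2}$$

for any function $f$. For $f(v)=v^2$ one has $\langle F_t\rangle=NR^2(t)/t^2$, where $R$ is the cloud radius.

Mei, Vidmar, Heidrich-Meisner and Bolech [4] argued that for ground states with $N\le L$ the expansion velocity follows from the rapidities $k_j$ in the box. For large boxes their prediction is

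$$v_{\rm r}^2=\frac1N\sum_j(2\sin k_j)^2.\tag{3}$$

They neglected the bound states produced by the release and projected the rapidities one at a time. They tested these approximations against density matrix renormalization group data, building on Ref. [5].

Other work supports Eq. (3) without controlling its error. Stationary-phase derivations treat repulsive continuum gases, which have no bound pairs, at $t\to\infty$ with $N$ fixed [6,7]. Lattice fermions have been treated at $U=\infty$ [8]. Generalized hydrodynamics [9,10] describes infinitely large Hubbard clouds but assumes local equilibrium. Microscopic derivations of that theory exist for the classical Toda lattice [11] and the Calogero gas [12], and semiclassically for the Bose gas [13]. For the Hubbard chain, Ishiyama, Fujimoto and Sasamoto recently found an exact propagator and left its use at finite density open [14].

Our main result is a bound that is uniform in time and particle number. Throughout, $C$ denotes constants that depend only on $U$ and the test function.

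**Theorem 1.** *Let $\Psi$ be a normalized Bethe eigenstate of the box with real charge rapidities $0<k_1<\dots<k_N<\pi$ and arbitrary spin rapidities. For every even real polynomial $f$ and all $t\ge L$,*

$$\Big\|\Big(F_t-\sum_jf(2\sin k_j)\Big)e^{-iHt}\Psi\Big\|\le C\Big(\frac{NL}{t}+1\Big).\tag{4}$$

*In particular,*

$$\Big|\frac{R^2(t)}{t^2}-\frac1N\sum_j(2\sin k_j)^2\Big|\le C\Big(\frac Lt+\frac1N\Big).\tag{5}$$

Since Eq. (4) is a norm bound, it controls the shot-to-shot fluctuations as well as the mean. We derive it by treating the release and the subsequent flight separately. Full proofs are in the Supplemental material.

*Charges that count rapidities and pairs.* From Shastry's transfer matrix [15] we construct commuting conserved operators $Z_n=Z_{-n}^\dagger$ on the infinite chain. On scattering states with real rapidities they take the values $\sum_je^{ink_j}$. Reading root distributions from a transfer matrix is the idea behind string-charge duality [16]. For $h(k)=\sum_nh_ne^{ink}$ we define

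$$Q[h]=\sum_nh_nZ_n,\qquad B=\tfrac12(N-Z_0).\tag{6}$$

The operator $B$ has nonnegative integer eigenvalues and serves as the number of bound pairs.

*The release.* Removing the walls changes these charges by an amount that does not grow with the cloud.

**Theorem 2.** *For $\Psi$ as in Theorem 1 and every even trigonometric polynomial $h$,*

$$\Big\|\Big(Q[h]-\sum_jh(k_j)\Big)\Psi\Big\|\le C,\qquad \|B^2\Psi\|\le C.\tag{7}$$

The release therefore creates $O(1)$ bound pairs. This explains why the approximations of Ref. [4] were seen to lose importance as the box grows.

*The flight.* The second step holds for arbitrary initial states. Let $\chi_t$ project onto configurations with all particles within distance $7t$ of $x_0$.

**Theorem 3.** *Let $\psi$ be any normalized $N$-particle state in the box, and let $f$ be a real polynomial. For $t\ge L$,*

$$\big\|\chi_t\big(F_t-Q[f(2\sin k)]\big)e^{-iHt}\psi\big\|\le C\Big(\frac{NL}t+1+\|B^2\psi\|^{1/2}\Big).\tag{8}$$

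*The same bound holds for the expectation value of $F_t-Q[f(2\sin k)]$ at time $t$, without $\chi_t$.*

The obstacle is that a Bethe wave function has $N!$ terms, so termwise estimates lose enormous factors. We write the vector in Eq. (8) as the derivative of an analytic family that is bounded on the real axis by unitarity. A Bernstein-type inequality then bounds the derivative by the logarithm of the termwise estimate.

*Sharpness.* Spin-polarized states evolve freely for every $U$ and have $B=0$. The filled polarized box has $k_j=\pi j/(L+1)$ and $R^2(t)=R^2(0)+2t^2$, while the sum in Eq. (5) equals $2+2/N$. The order $1/N$ is thus attained. A polarized block filling the right half of the box, with $f(v)=v$, gives a mean deviation $NL/4t$. The order $NL/t$ in Theorem 3 is thus attained too.

*Ground states.* In the standard solution of the open chain [17], also used in Ref. [4], the ground state at $n_0=N/L\le1$ has real rapidities. As $L\to\infty$ the numbers $\pm k_j$ condense on the Lieb-Wu density $\rho(k)$, with $\int\rho\,dk=n_0$ [18]. We take these two facts from the literature. They are not used in Theorems 1–3.

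The odd moments of the ground-state profile vanish by mirror symmetry. By Theorem 1 and the method of moments, the normalized profile in $v=(x-x_0)/t$ converges weakly to

$$\frac{\rho(k)+\rho(\pi-k)}{n_0\sqrt{4-v^2}},\qquad k=\arcsin(v/2),\quad |v|<2.\tag{9}$$

This holds along every sequence with $N\to\infty$ and $t/L\to\infty$, so the order of the long-time and thermodynamic limits is irrelevant.

At half filling, $\rho(k)-1/2\pi$ equals $\cos k$ times a function of $\sin k$ [18]. Equation (9) then reduces to $1/(\pi\sqrt{4-v^2})$ for every $U$. The velocity $\sqrt2$ observed in Refs. [4,5] is thus one moment of a profile that is entirely independent of the interaction.

*Discussion.* A flight time proportional to the box length suffices to read off the Bethe velocities at any fixed accuracy, however many particles there are. The two error terms have the forms $1/t$ and $1/L$ used empirically for extrapolation in Ref. [4].

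We have not evaluated the constants, and our estimates for them diverge as $U\to0$. The bounds do not cover times $t<L$. They concern density profiles, and we do not prove the related hypothesis of Ref. [4] for the quasimomentum distribution.

## Supplemental material

### S1. Bethe wave functions

We describe a state by its amplitudes at ordered positions $x_1\le\dots\le x_N$, which form a vector in $(\mathbb C^2)^{\otimes N}$. Let $\Pi_j$ exchange the spins $j$ and $j+1$, and put

$$s(z)=\frac{z-1/z}{2i},\qquad Y_j(\mu)=-\frac{\mu\Pi_j+2iu}{\mu+2iu}.$$

For $z_j=e^{ik_j}$ and $s_j=s(z_j)$, the Bethe function is

$$\sum_q\varphi(q)e^{iq\cdot x},\qquad \varphi(\dots q_{j+1},q_j\dots)=Y_j(\sin q_j-\sin q_{j+1})\,\varphi(q),\tag{S1}$$

where $q$ runs over the permutations of $k$. It solves the Schrödinger equation on the infinite chain with energy $-2\sum_j\cos k_j$ [18]. We write it as $\Phi_z(x)\varphi(k)$. Each term contains at most one factor $Y(s_j-s_l)$ for each pair $j<l$.

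We use the following identity, which is Lemmas 1 and 2 of Ref. [14]. Expand a finitely supported state in the occupation basis, with ordered positions $y$, spins $\sigma$ and coefficients $\psi_{y\sigma}$. Put $\hat\psi(z)=\sum\psi_{y\sigma}\prod_jz_j^{-y_j}|\sigma\rangle$. Then for small $\epsilon>0$,

$$\psi(x)=\oint_{|z_j|=\epsilon^{N-j}}\Phi_z(x)\hat\psi(z)\prod_j\frac{dz_j}{2\pi iz_j}.\tag{S2}$$

For the box, $q$ in Eq. (S1) runs over signed permutations, and the amplitudes also obey

$$\varphi(-q_1,q_2,\dots)=-\varphi(q),\qquad \varphi(\dots,-q_N)=-e^{2iq_N(L+1)}\varphi(q).\tag{S3}$$

The consistency conditions are the open-chain Bethe equations [4,17]. Call the resulting function $\Phi$. Let $\chi_{\rm L}$ and $\chi_{\rm R}$ project onto configurations contained in $[1,\infty)$ and $(-\infty,L]$, respectively. The eigenstates in Theorem 1 are, by definition, $\Psi=\chi_{\rm L}\chi_{\rm R}\Phi$.

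If only the second condition in Eq. (S3) is imposed, there is a solution for every real $k$ and every $\varphi(k)$, because $Y_j(\mu)$ and $Y_j(\mu')$ commute. It vanishes at $x_N=L+1$. Its restriction is therefore a Bethe eigenfunction of the half-line $(-\infty,L]$.

**Lemma 1.** *Let $I$ be a sum of number-conserving operators of bounded range, each of which annihilates states that are empty on its support. Suppose $I$ commutes with $H$ on the line or half-line and is translation invariant away from the wall. Suppose it multiplies a one-particle plane wave there by $e(k)$, with $e$ even in the half-line case. Then $I$ multiplies Bethe functions by $\sum_je(k_j)$.*

*Proof.* Let $\Upsilon_k$ be $I-\sum_je(k_j)$ applied to the Bethe function, with $k$ real and $\varphi(k)$ fixed. It is an eigenfunction of $H$. It vanishes unless two particles, or a particle and the wall, are within a fixed distance.

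Form a wave packet of the $\Upsilon_k$ with a smooth weight, compactly supported where the $|\sin k_j|$ are distinct and nonzero. Its norm is constant in time. The gradient of each phase has components $\pm(x_j-2t\sin q_j)$. On the support of $\Upsilon_k$, its length exceeds $c(t+|x|)$ for large $t$. Repeated integration by parts shows that the norm tends to zero, so the packet vanishes.

Hence $\Upsilon_k=0$ for generic real $k$. Continuity and analyticity give the remaining $k$. ∎

### S2. Transfer operators

We write Shastry's transfer matrix [15,19] as a staircase of two-site gates. Related circuits appear in Ref. [20]. Define

$$K_{xy}=\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+\mathrm{h.c.}),\qquad K'_{xy}=\sum_\sigma(ic^\dagger_{x\sigma}c_{y\sigma}+\mathrm{h.c.}),\qquad \varepsilon_x=(-1)^{n_x}.$$

Up to the constant $2uN$, we have $H=-\sum_xK_{x,x+1}+u\sum_x(\varepsilon_x-1)$.

Let $\zeta(s)$ be the solution of $s(z)=s$ with $|z|<1$. Let $\mathcal D$ be the Riemann sphere without the segments $\pm iu+[-1,1]$. For $\lambda\in\mathcal D$ put

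$$\alpha=\zeta(\lambda-iu),\quad\beta=\zeta(\lambda+iu),\quad\omega=e^{-2i\nu}=\sqrt{\alpha/\beta},\quad\sin\theta=-i\alpha/\omega.$$

The angles $\theta$ and $\nu$ vanish at $\lambda=\infty$, are odd in $\lambda$, and are real for real $\lambda$. The relation $s(\alpha)-s(\beta)=-2iu$ becomes

$$\cos\theta\,\sin2\nu=-2u\tan\theta.\tag{S4}$$

On an interval $[a,b]$ define

$$V_x=e^{i\theta K_{x,x+1}},\qquad d_x=e^{i\nu(\varepsilon_x-1)},\qquad S=d_bV_{b-1}d_{b-1}\cdots V_ad_a.$$

The other sign of $\omega$ only multiplies $S$ by $(-1)^N$.

**Lemma 2.** *Let $H^{\rm L}$ ($H^{\rm R}$) be the Hamiltonian on $[a,b]$ with the first (last) hopping multiplied by $\cos\theta$, and with $u$ replaced by $u'=u(1-2\tan^2\theta)$ on the first (last) site. Then $SH^{\rm L}=H^{\rm R}S$.*

*Proof.* Omitting terms that leave $[a,b]$, put

$$H^{(y)}=H_{[a,y-1]}+H_{[y+1,b]}+u'(\varepsilon_y-1)-\cos\theta\,(K_{y-1,y}+d_yK_{y,y+1}d_y^{-1})-\sin\theta\,K'_{y-1,y+1}.$$

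Then $H^{(a)}=d_aH^{\rm L}d_a^{-1}$ and $H^{(b)}=H^{\rm R}$. It suffices to show that $V_yH^{(y)}V_y^{-1}=d_{y+1}^{-1}H^{(y+1)}d_{y+1}$. The terms linking $y$ and $y+1$ to other sites match because

$$V_y^{-1}K_{y-1,y}V_y=\cos\theta\,K_{y-1,y}+\sin\theta\,K'_{y-1,y+1},$$
$$V_yK_{y+1,y+2}V_y^{-1}=\cos\theta\,K_{y+1,y+2}+\sin\theta\,K'_{y,y+2}.$$

Write $K=K_{y,y+1}$ and $\kappa=\tan\theta$. The operator $K$ anticommutes with $\varepsilon_y$ and $\varepsilon_{y+1}$. By Eq. (S4), the remaining terms require

$$V_y(u'\varepsilon_y+u\varepsilon_{y+1}-2iu\kappa K\varepsilon_y)V_y^{-1}=u\varepsilon_y+u'\varepsilon_{y+1}+2iu\kappa K\varepsilon_{y+1}.$$

Since $\varepsilon_{y+1}=(-1)^K\varepsilon_y$, this reads $e^{2i\theta K}w(K)=(-1)^Kw(-K)$ with $w(K)=u'+(-1)^Ku-2iu\kappa K$. The eigenvalues of $K$ are $0,\pm1,\pm2$. The identity now follows from

$$w(\pm1)=\mp2iu\kappa(1\mp i\kappa),\qquad w(\pm2)=2u(1\mp i\kappa)^2,\qquad e^{2i\theta}=\frac{1+i\kappa}{1-i\kappa}.\qquad∎$$

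*Infinite chains.* Consider a matrix element of $S$ between occupation states. Particle conservation fixes the state of site $x$ between the gates $V_{x-1}$ and $V_x$. Let $m_x$ be its particle number.

For all but $2N$ values of $x$, the factor $V_xd_x$ just moves this state one step to the right. Its amplitude is $1$, $\alpha$ or $\alpha\beta$ for $m_x=0,1,2$. Order the initial positions $y_j$ and final positions $x_j$ within each spin species. Then $x_j\ge y_j-1$ and $\sum_xm_x=\sum_j(x_j-y_j+1)$. On compact subsets of $\mathcal D$ this gives

$$|\langle x|S|y\rangle|\le C^N\gamma^{\sum_j|x_j-y_j|},\qquad\gamma<1.$$

The same holds for $S^{-1}$, which is the mirror image of $S(-\lambda)$. Summing rows and columns gives $\|S^{\pm1}\|\le C^N$.

The matrix elements stabilize as the interval grows. We obtain invertible, locally analytic strong limits $A(\lambda)$ on the line and $A_{\rm R}(\lambda)$ on $(-\infty,L]$. By Lemma 2, $A$ commutes with $H$. Since $H^{\rm R}$ is even in $\lambda$, the operator

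$$W(\lambda)=A_{\rm R}(-\lambda)^{-1}A_{\rm R}(\lambda)$$

commutes with the half-line Hamiltonian. This is a version of Sklyanin's double-row construction [21].

*Logarithmic derivatives.* Put $G=A^{-1}\partial_\lambda A$ and $G_{\rm R}=W^{-1}\partial_\lambda W$. Both are single valued on $\mathcal D$ and are $O(\lambda^{-2})$ at infinity. Unitarity at real $\lambda$ gives $G(\lambda)^\dagger=-G(\bar\lambda)$, and likewise for $G_{\rm R}$.

Their coefficients of $\lambda^{-n}$ are sums of nested commutators of at most $n-1$ gate generators. Each commutator lives on at most $n$ consecutive sites and annihilates states that are empty there. Lemma 1 therefore applies to them.

A single particle is moved by $A$ one step left with amplitude $i\sin\theta$, or $n\ge0$ steps right with amplitude $\omega\cos^2\theta\,\alpha^n$. The wave $z^x$ thus has eigenvalue

$$\mathfrak a(\lambda,z)=\omega\,\frac{1+\beta z}{1-\alpha/z}.\tag{S5}$$

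We put $g=\partial_\lambda\ln\mathfrak a$ and note that $g(-\lambda,z)=g(\lambda,1/z)$.

**Lemma 3.** *The $G(\lambda)$ commute with each other, and so do the $G_{\rm R}(\lambda)$. On compact subsets of $\mathcal D$, both have norm at most $CN$.*

*Proof.* The coefficients of $G$ commute by Lemma 1 and Eq. (S2). Hence $G_{\rm e}(\lambda)=G(\lambda)+G(-\lambda)$ is the logarithmic derivative of $A(-\lambda)^{-1}A(\lambda)$.

Let $O$ be the commutator of two coefficients of $G_{\rm R}$. Away from the wall, its normal-ordered terms agree with those for $G_{\rm e}$ and so vanish. Thus $O$ involves finitely many sites. If $x$ were the leftmost one, the terms of $[H,O]=0$ involving site $x-1$ would give $[c_{x\sigma},O]=[c^\dagger_{x\sigma},O]=0$, a contradiction. So $O$ is a constant, and it is zero because it annihilates the vacuum. Commutativity on all of $\mathcal D$ follows by analyticity.

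Now $A=\exp\int_\infty^\lambda G$ lies in the commutative $C^*$-algebra generated by the $G(\lambda)$. In any character of this algebra, $\ln|A(\lambda)|$ is harmonic and bounded in modulus by $CN$ on compact sets. The interior gradient estimate gives $|G(\lambda)|\le CN$. The supremum over characters is the norm. The same argument applies to $W$. ∎

### S3. Charges and contour representation

Let $\mathcal E_\eta=\{\sin k:|\mathrm{Im}\,k|<\eta\}$, a filled ellipse with foci $\pm1$. Fix $\delta>0$ with $\sinh4\delta<u$, and let $\mathcal C=iu+\partial\mathcal E_{4\delta}$, oriented counterclockwise.

With $T_n$ the Chebyshev polynomials, put $\mathsf p_n=2(-i)^nT_n$, so that $\mathsf p_n(s(z))=z^{-n}+(-z)^n$. For $n\ge0$ define

$$Z_{\mp n}=-\frac1{2\pi i}\oint_{\mathcal C}\mathsf p_n(\lambda-iu)\,G(\pm\lambda)\,d\lambda.\tag{S6}$$

Let $\mathcal C'$ be the image of $\mathcal C$ under $\lambda\to-\lambda$. Analyticity outside the two loops gives

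$$\oint_{\mathcal C}G\,d\lambda+\oint_{\mathcal C'}G\,d\lambda=0,\tag{S7}$$

so the two definitions of $Z_0$ agree. The substitution $\lambda\to-\bar\lambda$ gives $Z_n^\dagger=Z_{-n}$. Lemma 3 gives $\|Z_n\|\le CNe^{4\delta|n|}$. Thus $Q[h]$ is defined for periodic $h$ analytic in $|\mathrm{Im}\,k|\le5\delta$, and it is self-adjoint when $h$ is real on the real axis.

The *symbol* of a charge is obtained by replacing $G(\lambda)$ with $g(\lambda,z)$. For $|z|<e^{4\delta}$, the $\beta$-dependent part of $g$ is analytic inside $\mathcal C$. The symbol of $Z_{-n}$ is therefore

$$\frac1{2\pi i}\oint_{|\alpha|=e^{-4\delta}}\big(\alpha^{-n}+(-\alpha)^n\big)\Big(\frac1{2\alpha}+\frac1{z-\alpha}\Big)d\alpha.\tag{S8}$$

This equals $z^{-n}$ for $|z|>e^{-4\delta}$. For $n=0$ and $|z|<e^{-4\delta}$ it equals $-1$. Consequently, for $z=e^{ik}$ with $|\mathrm{Im}\,k|\le\delta$, the symbol of $Q[h]$ is $h(k)$.

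*Moving the contours.* We rearrange the nested contours, in the spirit of Ref. [22]. Shrink $|z_N|$ in Eq. (S2) to $e^{-\delta}$ and substitute $z_j=\zeta(s_j)$. Apart from the cuts $[-1,1]$, the only finite singularities are poles at $s_j=s_l-2iu$ with $j<l$.

Each $s_j$ may then run over the boundary of any bounded open set $D_j\supset[-1,1]$ with smooth boundary, provided that $D_j\supset\overline{D_l}-2iu$ for $j<l$. Indeed, any such family can be enlarged to the same large discs without crossing a pole, starting with $D_1$. We choose

$$D_j=\mathcal E_\delta\cup\bigcup_{m=1}^{N-j}(\mathcal E_{\delta_j}-2ium),\qquad\delta_j=(3-j/N)\delta.$$

We call $m$ the *level* of a component, with level 0 for $\mathcal E_\delta$.

By Lemma 1, products of $H$ and the coefficients of $G$ act on Eq. (S2) by inserting their eigenvalues. For $|z|<1$, the only singularity of $g$ in $\mathcal D$ is a pole at $\lambda=s(z)+iu$, with residue $-1$. These poles lie in the disjoint ellipses $\overline{\mathcal E}_{3\delta}+iu-2ium$, $0\le m\le N$. Their complement is connected and contains $\infty$, $\mathcal C$ and $\mathcal C'$.

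By analytic continuation at fixed $x$, each factor $G(\lambda)$ with $\lambda$ on either loop acts by inserting $\sum_jg(\lambda,z_j)$. The same rule then holds for the charges, their polynomials and their exponentials. We draw two consequences:

- The zero operator (S7), divided by $2\pi i$, inserts the number of variables at levels $m\ge2$. Applying a polynomial of it that equals 1 at 0 and vanishes at $1,\dots,N$ shows that all terms with such variables can be dropped.
- By Eq. (S8), $B$ then inserts the number of level-1 variables. Its spectrum thus lies in $\{0,\dots,N\}$, and its spectral projections select terms by that number.

**Lemma 4.** *Let $P$ project onto a set of eigenvalues of $B$. Then*

$$\big(e^{-itQ[h]}e^{-itH}P\psi\big)(x)=\sum_{\mathcal S}\oint e^{-it\sum_j[\tilde h(z_j)-z_j-1/z_j]}\,\Phi_z(x)\hat\psi(z)\prod_j\frac{dz_j}{2\pi iz_j}.\tag{S9}$$

*The variables in $\mathcal S\subset\{1,\dots,N-1\}$ are at level 1, the others are at level 0, and $|\mathcal S|$ runs over the chosen eigenvalues. At level 0, $\tilde h=h$. At level 1, $|z|^{\pm1}\le C$ and $|\tilde h|\le C\sup_{|\mathrm{Im}\,k|\le5\delta}|h|$. The level-0 contours may be moved independently within $|\mathrm{Im}\,k|\le\delta$, and every factor $Y$ then has norm at most $C$.*

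*Proof.* Only the bounds remain to be shown. At level 1 the pole of $g$ stays a fixed distance from both loops, so the symbol of $Z_n$ is at most $Ce^{4\delta|n|}$.

If $j$ is at level 1 and $l$ at level 0, then $|s_j-s_l+2iu|\ge\cosh2\delta-\cosh\delta$. In all other cases the imaginary part of this denominator is at least $2u-2\sinh3\delta>0$. The numerators are bounded. ∎

### S4. Proof of Theorem 2

**Lemma 5.** *Let $\Xi$ and $\Xi_r$, $r\ge1$, be vector- or operator-valued analytic functions on $\mathcal D$. Suppose $\Xi-\Xi_r=O(\lambda^{-r})$ at infinity, and $\|\Xi_r\|\le Mr^2$ outside the ellipses $\pm iu+\mathcal E_{3\delta}$. Then $\|\Xi\|\le CM$ on $\mathcal C$.*

*Proof.* Consider the Green function of the exterior of the two ellipses, with pole at infinity. Let $c>0$ be its minimum on $\mathcal C$. The logarithm of the norm of an analytic function is subharmonic. Hence $\|\Xi_{r+1}-\Xi_r\|\le2M(r+1)^2e^{-cr}$ on $\mathcal C$, and likewise $\Xi_r\to\Xi$ there. Summing over $r$ proves the claim. ∎

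*Step 1: boundary terms.* Put

$$g_\Psi(\lambda)=\sum_j\big[g(\lambda,e^{ik_j})+g(\lambda,e^{-ik_j})\big],\qquad\Xi=(G_{\rm e}-g_\Psi)\Psi.$$

Let $I_n$ be the coefficient of $\lambda^{-n}$ in $G_{\rm e}-g_\Psi$, with $n<L$. Lemma 1 gives $I_n\Phi=0$. It also shows that the corresponding coefficient of $G_{\rm R}-g_\Psi$ annihilates $\chi_{\rm R}\Phi$.

The expansion of $G_{\rm R}$ arises from that of $G_{\rm e}$ by deleting all commutators that contain a gate not lying in the half-line. Therefore $I_n\chi_{\rm R}\Phi=\Delta_n\chi_{\rm R}\Phi$, where $\Delta_n$ is the sum of the deleted terms whose support meets the half-line. It is supported in $[L-n,L+n]$.

Reflection maps $A(\lambda)$ to $A(-\lambda)^{-1}$ and so preserves $G_{\rm e}$. The left wall thus gives the mirror image $\tilde\Delta_n$. Each term of $I_n$ commutes with $\chi_{\rm L}$ or with $\chi_{\rm R}$, so

$$I_n\Psi=(\chi_{\rm L}I_n\chi_{\rm R}+\chi_{\rm R}I_n\chi_{\rm L}-\chi_{\rm L}\chi_{\rm R}I_n)\Phi=(\Delta_n+\tilde\Delta_n)\Psi.\tag{S10}$$

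Let $\Delta^{(r)}(\lambda)$ be the operator on the sites $[L-r,L+r]$ whose matrix elements are those of $(G_{\rm e}-G_{\rm R})\chi_{\rm R}$ between states that are empty elsewhere. These sites hold $O(r)$ particles, so Lemma 3 gives $\|\Delta^{(r)}\|\le Cr$. For $n<r$, its coefficient of $\lambda^{-n}$ acts on $\Psi$ as $\Delta_n$.

Take $\Xi_r=(\Delta^{(r)}+\tilde\Delta^{(r)})\Psi$ for $r<L$. For $r\ge L$ take $\Xi_r=\Xi$, whose norm is at most $CN\le2Cr$. By Eq. (S10) and Lemma 5, $\|\Xi\|\le C$ on $\mathcal C$. Integration as in Eq. (S6) gives

$$\Big\|\Big(Z_n+Z_{-n}-2\sum_j\cos nk_j\Big)\Psi\Big\|\le Ce^{4\delta n}.$$

This proves the first bound in Eq. (7). For $n=0$ it gives $\|B\Psi\|\le C$.

*Step 2: locality of $B$.* Let $O$ be a number-conserving operator on $\ell$ consecutive sites. Enlarge this interval by $r$ sites on each side. Let $G^{(r)}$ be the operator on the enlarged interval obtained from $G$ by the same restriction of matrix elements. Then $\|G^{(r)}\|\le C\ell r$ and $[G-G^{(r)},O]=O(\lambda^{-r})$. Applying Lemma 5 to $[G,O]$ and integrating gives $\|[B,O]\|\le C\ell\|O\|$.

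*Step 3: the second power.* Steps 1 and 2 imply

$$\|B\Delta^{(r)}\Psi\|\le\|[B,\Delta^{(r)}]\|+\|\Delta^{(r)}\|\,\|B\Psi\|\le Cr^2.$$

Hence $\|B\Xi_r\|\le Cr^2$ for $r<L$. The same holds for $r\ge L$, since $\|B\|\le N$. Lemma 5 gives $\|B\Xi\|\le C$ on $\mathcal C$, and integration gives $\|B^2\Psi\|\le C$. ∎

### S5. Proofs of Theorems 3 and 1

We need a local form of Bernstein's inequality, which follows from the classical two-constants theorem.

**Lemma 6.** *Let $\Theta$ be analytic for $|\tau|\le\tau_0$. Suppose $\|\Theta\|\le M$ for real $\tau$ and $\|\Theta\|\le Me^\Omega$ everywhere, with $\Omega\ge1$. Then $\|\Theta'(0)\|\le4M\Omega/\tau_0$.*

*Proof.* In either half-disc, the harmonic measure of the arc at $\tau$ is at most $4|\tau|/(\pi\tau_0)$. Hence $\|\Theta\|\le e^{4/\pi}M<4M$ on $|\tau|=\tau_0/\Omega$. Cauchy's estimate completes the proof. ∎

*Step 1: an analytic family.* Let $h_\tau(k)$ solve the Hamilton-Jacobi equation

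$$\partial_\tau h_\tau=f(\partial_kh_\tau),\qquad h_0(k)=-2\cos k.\tag{S11}$$

With $v=2\sin p$, the solution is given parametrically by

$$k=p-\tau f'(v),\qquad h_\tau(k)=-2\cos p+\tau[f(v)-vf'(v)],$$

since these relations imply $dh=v\,dk+f(v)\,d\tau$.

For $|\tau|\le\tau_0$, with $\tau_0$ depending only on $f$ and $\delta$, the first relation can be inverted by contraction in $|\mathrm{Im}\,k|\le5\delta$. There $h_\tau$ is periodic, bounded and jointly analytic. It is real for real $k$ and $\tau$.

Let $P$ project onto eigenvalues of $B$ not exceeding $b$, and put

$$\Theta(\tau)=\chi_t\,e^{i\tau tF_t}\,e^{-itQ[h_\tau-h_0]}\,e^{-itH}P\psi.$$

For real $\tau$ we have $\|\Theta\|\le\|P\psi\|$. Moreover,

$$\Theta'(0)=it\,\chi_t\big(F_t-Q[f(2\sin k)]\big)e^{-itH}P\psi.\tag{S12}$$

*Step 2: the termwise bound.* Insert Eq. (S9). Fix the initial and final occupation states, the set $\mathcal S$, and one permutation in $\Phi_z$. Each variable is then attached to an initial position $y$ and a final position $x$. Put $\xi=(x-x_0)/t$, so that $|\xi|\le7$. Apart from the factors $Y$, a level-0 variable contributes

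$$e^{it\Sigma_\tau(k)}e^{-ik(y-x_0)},\qquad\Sigma_\tau(k)=k\xi+\tau f(\xi)-h_\tau(k).$$

We choose its contour by Moser's path method [23]. Starting from real $k=p$ at $\tau=0$, solve

$$\frac{dk}{d\tau}=-\frac{f(\xi)-f(\partial_kh_\tau)}{\xi-\partial_kh_\tau}.$$

The right side is a polynomial in $\xi$ and $\partial_kh_\tau$, so it is bounded, analytic and periodic in $k$. After reducing $\tau_0$, the resulting contour stays in $|\mathrm{Im}\,k|\le\delta$ and has length at most $C$, uniformly in $|\xi|\le7$.

By Eq. (S11), $\Sigma_\tau(k)$ is constant along this flow. On the contour it therefore equals the real number $p\xi+2\cos p$, even for complex $\tau$.

The contributions to one term are now bounded as follows:

- Each level-0 variable contributes at most $Ce^{\delta L}$.
- Each level-1 variable contributes at most $e^{Ct}$, by Lemma 4 and $t\ge L$.
- The factors $Y$ contribute at most $C^{N^2}$.

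The numbers of initial states, final states, sets and permutations are each at most $(Ct)^N$. Since $N\le2L$, we obtain

$$\ln\|\Theta(\tau)\|\le C(NL+N\ln t+bt),\qquad|\tau|\le\tau_0.\tag{S13}$$

*Step 3: summing over pair numbers.* Put $b_0=1+\|B^2\psi\|^{1/2}$. Let $P_0$ project onto $B\le b_0$. For $j\ge1$ let $P_j$ project onto $2^{j-1}b_0<B\le2^jb_0$. Then $\|P_j\psi\|\le4^{1-j}$.

Apply Lemma 6 with $M=4^{1-j}$ and $\Omega=C(NL+N\ln t+2^jb_0t)$. By Eqs. (S12) and (S13), the left side of Eq. (8) is at most

$$C\sum_{j\ge0}4^{-j}\Big(\frac{NL+N\ln t}{t}+2^jb_0\Big)\le C\Big(\frac{NL+N\ln t}t+b_0\Big).$$

If $\ln t\le L$, the logarithm is absorbed by $L$. Otherwise $N\ln t/t\le2(\ln t)^2/t\le C$. This proves Eq. (8).

*Step 4: removing $\chi_t$.* The mean current on a bond is bounded in modulus by $\langle n_x+n_{x+1}\rangle$. By the continuity equation, $\mathcal N=\sum_xe^{|x-x_0|}\langle n_x\rangle$ obeys $\dot{\mathcal N}\le4\mathcal N$.

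With $X=\max_j|x_j-x_0|$, it follows that $\langle e^X\rangle\le Ne^{5t}$ for $t\ge L$. For $d=\deg f$, and using $N\le2t$,

$$\big\|(1-\chi_t)N(1+X)^de^{-iHt}\psi\big\|^2\le N^3e^{5t}\sup_{X>7t}(1+X)^{2d}e^{-X}\le C.\tag{S14}$$

Since $|F_t|\le CN(1+X)^d$ and $\|Q[f(2\sin k)]\|\le CN$, the statement about expectation values in Theorem 3 follows. ∎

*Proof of Theorem 1.* Write $Q=Q[f(2\sin k)]$, $\bar Q=\sum_jf(2\sin k_j)$ and $\Psi_t=e^{-iHt}\Psi$. Since $Q$ is conserved,

$$(F_t-\bar Q)\Psi_t=\chi_t(F_t-Q)\Psi_t+\chi_te^{-iHt}(Q-\bar Q)\Psi+(1-\chi_t)(F_t-\bar Q)\Psi_t.$$

The first term has norm at most $C(NL/t+1)$ by Theorems 2 and 3. The second has norm at most $C$ by Theorem 2, and so does the third by Eq. (S14). This proves Eq. (4). Taking the expectation value for $f(v)=v^2$ and dividing by $N$ gives Eq. (5). ∎
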